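\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\topic}[1]{\paragraph{#1.}}

\begin{document}

\title{Projective Isomorphism of Polytopes and Code Equivalence\\
over Number Fields Are Graph Isomorphism Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that deciding projective isomorphism of two polytopes, both given
by their vertices or both by their facets, is graph isomorphism complete.
More generally, this holds for projective equivalence of arbitrary point
configurations over a number field that is part of the input, that is, for
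linear code equivalence over number fields. These problems can therefore be
solved in quasipolynomial time. For rational $d$-polytopes we also give an
algorithm whose running time is $d^{O(d)}$ times a polynomial of fixed
degree. Finally, the isomorphism problem for the graphs of simplicial
$d$-polytopes is shown to be graph isomorphism complete for every fixed
$d\ge4$. This answers two questions of Kaibel and Schwartz.
\end{abstract}

{\small\noindent\textbf{MSC 2020:} 52B05, 52B55, 05C60, 68Q25, 94B05}

\section{Introduction}

\topic{Projective isomorphism of polytopes}
Two polytopes $P$ and $Q$ are \emph{projectively isomorphic} if some map
$x\mapsto (Bx+b)/(\langle a,x\rangle+a_0)$, whose denominator is positive
on~$P$, restricts to a bijection from $P$ to~$Q$. Equivalently, the cones
generated by $\{1\}\times P$ and $\{1\}\times Q$ are linearly isomorphic.
If one can take $a=0$, the polytopes are \emph{affinely isomorphic}. In the
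corresponding decision problems, either both polytopes are given by their
vertices ($\mathcal V$-descriptions), or both are given by equations for
the affine hull and one inequality per facet ($\mathcal H$-descriptions).
For rational data, redundant points or inequalities can be removed
beforehand by linear programming. Our terminology follows
Ziegler~\cite{Ziegler}.

Kaibel and Schwartz~\cite{KS} showed that both problems are at least as
hard as graph isomorphism. For the congruence problem,
Akutsu~\cite{Akutsu} had found reductions in both directions. Whether the
affine and the projective problem reduce to graph isomorphism was left open
in~\cite{KS}. The affine problem for $\mathcal V$-descriptions is settled
by a method described by Bremner et al.~\cite{Bremner}. The projective
problem has, to our knowledge, remained open. The obstacle is that the rays
of a cone have no distinguished generators.

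\topic{Configurations and codes}
Convexity plays no role in our solution. A \emph{configuration} over a
field $K\subset\C$ is a matrix $V=(v_1,\dots,v_n)\in K^{r\times n}$ of
rank~$r$ without zero columns. Its columns may carry colors. An
\emph{equivalence} from $V$ to $V'$ consists of a matrix
$g\in\mathrm{GL}_r(\C)$, a color preserving bijection $\pi$ between the
columns, and \emph{multipliers} $\lambda_i\in\C\setminus\{0\}$ such that
\begin{equation}\label{eq:equiv}
  g\,v_i=\lambda_i\,v'_{\pi(i)}\qquad(i=1,\dots,n).
\end{equation}
If $K\subset\R$ and all $\lambda_i$ are positive, the equivalence is called
\emph{positive}. Projective isomorphism of polytopes is a special case of
positive equivalence.

Equation~\eqref{eq:equiv} describes projective equivalence of finite point
sets, and dually of hyperplane arrangements. It also says that the row
spaces of $V$ and $V'$ differ by a monomial matrix. In this form, deciding
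it is known as the \emph{linear code equivalence problem}. Petrank and
Roth~\cite{PR} reduced graph isomorphism to the equivalence of binary
codes. No converse reduction is known over finite fields, where the
presumed hardness of the problem is used in cryptography~\cite{LESS}. We
show that there is a converse reduction over number fields.

\topic{Earlier algorithms}
In dimension $d$ one can try all images of $O(d)$ suitably chosen points,
which leads to $n^{O(d)}$ cases (cf.~\cite{KS}). We know of no earlier
algorithm that is subexponential in~$n$ when the dimension is unbounded.

If all multipliers are required to be~$1$, it suffices to view the
orthogonal projection onto the row space of~$V$ as an edge labeled graph.
This is the method of~\cite{Bremner}; Bardet, Otmani and
Saeed-Taha~\cite{BOS} use it for codes with trivial hull. The
paper~\cite{Bremner} also treats projective symmetries, but does not reduce
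them to graph isomorphism. Over a finite field, the multipliers can be
removed by listing all nonzero multiples of each column~\cite{SS}. This has
no analogue over~$\Q$.

We control the multipliers by scaling the columns into \emph{radial
isotropic position}, a tool due to Barthe~\cite{Barthe} and
Forster~\cite{Forster}. Hardt and Moitra~\cite{HM} showed how to
approximate this position, and Stoll~\cite{Stoll} used it in the reduction
theory of point clusters. Three things stand between this tool and a
reduction. The position exists only for suitable weights, which must be
chosen efficiently and without breaking any symmetry. The scaling factors
can only be approximated, whereas equivalence is an exact condition. And
the scaling says nothing about the arguments of complex multipliers.

\topic{Graph isomorphism and polytopal graphs}
A problem is \emph{graph isomorphism complete} if there are polynomial time
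many-one (Karp) reductions from it to graph isomorphism and back.
Isomorphism of directed multigraphs with labeled nodes and arcs is a
standard example. Babai~\cite{Babai} solves graph isomorphism in
quasipolynomial time, and a recent preprint of Hajiaghayi and
JafariRaviz~\cite{HJ} gives the bound $n^{O(\log n)}$.

The isomorphism problem for graphs of polytopes is graph isomorphism
complete if the dimension is unbounded, and it is polynomial for simple
polytopes of bounded dimension~\cite{KS}. Kaibel and Schwartz asked what
happens for simplicial or arbitrary polytopes of bounded dimension.

\topic{Computing in number fields}
The field $K=\Q(\alpha)\subset\C$, of degree~$D$, is part of the input. It
is given by the dense minimal polynomial of~$\alpha$ and an isolating
approximation of~$\alpha$. Elements are given by their rational coordinates
in the basis $1,\alpha,\dots,\alpha^{D-1}$. Throughout, $L$ is the length
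of the input, and ``polynomial'' refers to~$L$ unless stated otherwise. We
use the following known facts.
\begin{enumerate}
\item[(N1)] Arithmetic (including products of lists), linear algebra and
univariate factorization over~$K$ take polynomial time, as does the
approximation of an element to a polynomial number of
bits~\cite{AKL,HWL}. A nonzero element of encoding length~$\ell$ has
absolute value between $2^{-p}$ and $2^{p}$, where $p$ is polynomial in $L$
and~$\ell$ (Liouville's inequality).
\item[(N2)] There is a polynomial $p$ such that any $\mu\in K$ of encoding
length at most~$H$ can be recovered, in time polynomial in $L$ and~$H$,
from an approximation with error at most $2^{-p(L,H)}$. (Compute the
minimal polynomial of~$\mu$ by the algorithm of Kannan, Lenstra and
Lov\'asz~\cite{KLL}, and factor it over~$K$.)
\item[(N3)] Given nonzero $\beta_1,\dots,\beta_N\in K$, one can compute in
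polynomial time a basis of the lattice
$\{z\in\Z^N:\prod_i\beta_i^{z_i}=1\}$ (Ge~\cite{Ge}; see also~\cite{LS}).
\end{enumerate}
By (N1) we may replace $K$ by $\Q(\alpha,\bar\alpha)$, which at most
squares the degree. So we assume that $K$ is closed under complex
conjugation. Conjugation, and the comparison of real elements, then take
polynomial time.

\topic{Overview}
Section~\ref{sec:arb} contains the main result: equivalence of
configurations over number fields is graph isomorphism complete
(Theorem~\ref{thm:main}). It follows that the same is true for projective
and affine isomorphism of polytopes (Theorem~\ref{thm:poly}), and that all
these problems have quasipolynomial algorithms
(Corollary~\ref{cor:quasi}).

In Sect.~\ref{sec:bound}, we show that projective isomorphism of rational
polytopes is fixed-parameter tractable in the dimension
(Theorem~\ref{thm:fpt}). We also show that the isomorphism problem for
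graphs of simplicial polytopes is graph isomorphism complete in every fixed
dimension $d\ge4$ (Theorem~\ref{thm:graphs}).

\section{Completeness Results for Arbitrary Dimension}\label{sec:arb}

Let $V$ be a configuration with column set $E=\{1,\dots,n\}$, and let
$\rho(S)$ be the rank of the columns in $S\subseteq E$. For $x\in\R^E$ we
write $x(S)=\sum_{i\in S}x_i$. The configuration is \emph{connected} if
\[
  \rho(S)+\rho(E\setminus S)\ge r+1\qquad(\varnothing\ne S\subsetneq E).
\]
Every configuration splits uniquely into connected \emph{components}, whose
spans form a direct sum. To find them, choose a basis $B\subseteq E$ and
write $v_j=\sum_{i\in B}f_{ij}v_i$ for $j\notin B$. The components are
those of the \emph{fundamental graph} on~$E$, which has an edge $\{i,j\}$
whenever $f_{ij}\ne0$ \cite[Ch.~4]{Oxley}. We regard each component as a
configuration in its own span. Two configurations are (positively)
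equivalent if and only if their components can be matched into (positively)
equivalent pairs.

A \emph{rooted} configuration $(V,o)$ has a distinguished column~$o$. A
\emph{rooted equivalence} from $(V,o)$ to $(V',o')$ is an equivalence with
$\pi(o)=o'$ and $\lambda_o=1$. The last condition can always be achieved by
scaling~$g$, and this preserves positivity.

Given two input configurations, let $\mathcal L$ be the list of all
components of both, each taken with every possible root. We shall attach a
labeled graph to each member of~$\mathcal L$. Data attached to $(V',o')$
are marked by primes.

\begin{lemma}\label{lem:small}
There is a polynomial bound $H$ such that, for every rooted equivalence
between members of~$\mathcal L$, the numbers $\lambda_i$ and
$|\lambda_i|^2$ lie in~$K$ and have encoding length at most~$H$.
\end{lemma}

\begin{proof}
Let $B$ be a basis of~$V$. Then $\pi(B)$ is a basis of~$V'$, and we write
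$v'_{\pi(j)}=\sum_{i\in B}f'_{ij}v'_{\pi(i)}$. Applying $g$ to
$v_j=\sum_{i\in B}f_{ij}v_i$ gives $\lambda_jf'_{ij}=\lambda_if_{ij}$. The
fundamental graph is connected and $\lambda_o=1$. Hence every $\lambda_j$
is a product of fewer than~$n$ factors $(f_{ij}/f'_{ij})^{\pm1}$. Each
$f_{ij}$ and $f'_{ij}$ is a quotient of minors, so the claim follows
from~(N1).
\end{proof}

The construction has four steps. The first two concern a single member
$(V,o)$ of~$\mathcal L$ with $n\ge2$ columns. The last two treat all
members together.

\topic{First step}
We choose a point well inside the \emph{base polytope}
\[
  \mathcal B=\{x\in\R^E:\ x(E)=r,\ x(S)\le\rho(S)\text{ for all }S\subseteq E\}.
\]
The average of all bases would do, but we need a point that is easy to
compute.

\begin{lemma}\label{lem:center}
One can compute in polynomial time a rational vector $c\in\mathcal B$ with
\begin{equation}\label{eq:slack}
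  c(S)\le\rho(S)-1/n^2\qquad(\varnothing\ne S\subsetneq E),
\end{equation}
such that $c'_{\pi(i)}=c_i$ holds for every equivalence from $V$ to~$V'$.
\end{lemma}

\begin{proof}
Let $x$ be the unique point of minimum Euclidean norm in~$\mathcal B$. It
is rational and can be found by polynomially many submodular function
minimizations~\cite{Fujishige}, each of which takes polynomial
time~\cite{GLS}. The function $h(S)=\rho(S)-x(S)$ is nonnegative and
submodular. For $i\ne j$ compute
\[
  \gamma_{ij}=\min\{h(T):\ i\in T,\ j\notin T\},
\]
and let $T_{ij}$ be a minimizer. Put $\gamma_{ii}=0$. The $n^2$ points
$y^{ij}=x+\gamma_{ij}(e_i-e_j)$ lie in~$\mathcal B$. Let $c$ be their
average. It depends only on the function~$\rho$, which proves the last
assertion.

Let $\varnothing\ne S\subsetneq E$. We have
$E\setminus S=\bigcup_{i\notin S}\bigcap_{j\in S}T_{ij}$. Since $h$ is
nonnegative and submodular, both $h(T\cup T')$ and $h(T\cap T')$ are at
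most $h(T)+h(T')$. Thus
$h(E\setminus S)\le\sum_{i\notin S,\,j\in S}\gamma_{ij}$. The quantity
$\rho(S)-y^{ij}(S)$ is always nonnegative, and it equals $h(S)+\gamma_{ij}$
if $i\notin S$ and $j\in S$. Therefore
\[
  n^2\bigl(\rho(S)-c(S)\bigr)\ \ge\ h(S)+h(E\setminus S)
  \ =\ \rho(S)+\rho(E\setminus S)-r\ \ge\ 1.\qedhere
\]
\end{proof}

\topic{Second step}
For a basis $B$, let $\omega_B$ be the squared absolute value of the
corresponding minor of~$V$. For $t\in\R^E$ define
\[
  F(t)=\log\det\Bigl(\sum_{i}e^{t_i}v_iv_i^*\Bigr)-\langle c,t\rangle
      =\log\sum_{B}\omega_B\,e^{t(B)}-\langle c,t\rangle .
\]
The two expressions agree by the Cauchy--Binet formula. The second one
shows that $F$ is convex.

\begin{lemma}\label{lem:scale}
The function $F$ has a unique minimizer $t^\circ$ on the hyperplane
$t_o=0$. The numbers $\tau_i=e^{t^\circ_i}$ have the following properties.
\begin{enumerate}
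\item[(i)] $|\log\tau_i|$ is polynomially bounded, and $\tau_i$ can be
approximated to within $2^{-s}$ in time polynomial in $L$ and~$s$.
\item[(ii)] Every rooted equivalence from $(V,o)$ to $(V',o')$ satisfies
$\tau'_{\pi(i)}=|\lambda_i|^2\tau_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\R^E$ put $\osc(u)=\max_iu_i-\min_iu_i$ and
$S_\xi=\{i:u_i>\xi\}$. The greedy algorithm yields a basis $B$ with
$|B\cap S_\xi|=\rho(S_\xi)$ for all~$\xi$. Since $c(E)=r=|B|$,
inequality~\eqref{eq:slack} gives
\begin{equation}\label{eq:greedy}
  \max_Bu(B)-\langle c,u\rangle
  =\int_{\min u}^{\max u}\bigl(\rho(S_\xi)-c(S_\xi)\bigr)\,d\xi
  \ \ge\ \frac{\osc(u)}{n^2}.
\end{equation}
Note that $\osc(u)\ge\|u\|_\infty$ if $u_o=0$.

By (N1) there is a polynomially bounded integer $p$ with
$e^{-p}\le\omega_B\le e^{p}$ for all bases~$B$. Then $F(0)\le p+n$, while
\eqref{eq:greedy} gives $F(t)\ge-p+\osc(t)/n^2$. So the minimum on the
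hyperplane is attained, and every minimizer satisfies
$\|t\|_\infty\le R:=n^2(2p+n)$.

Consider the box $\{t:\ t_o=0,\ \|t\|_\infty\le2R\}$. The second derivative
of~$F$ at~$t$ in direction~$u$ is the variance of $u(B)$, where $B$ is
drawn with probability proportional to $\omega_Be^{t(B)}$. For $t$ in the
box, each basis has probability at least $\theta=e^{-2p-n-4nR}$. The
variance is thus at least $\theta^2(\max_Bu(B)-\min_Bu(B))^2$. Applying
\eqref{eq:greedy} to $u$ and to $-u$, we see that it is at least
$\theta^2\|u\|_\infty^2/n^4$ if $u_o=0$. Hence the minimizer is unique, and
on the box we have
\begin{equation}\label{eq:growth}
  F(t)-F(t^\circ)\ \ge\ \frac{\theta^2}{2n^4}\,\|t-t^\circ\|_\infty^2 .
\end{equation}

On the box, the determinant defining $F$ and the entries of the matrix are
bounded by $2^{L^{O(1)}}$, and the determinant is at least $2^{-L^{O(1)}}$.
So $F$ can be evaluated there to within~$\varepsilon$ in time polynomial in
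$L$ and $\log(1/\varepsilon)$. The ellipsoid method
\cite[Sect.~4.3]{GLS} then finds, in time polynomial in the same
quantities, a point of the box with $F(t)\le F(t^\circ)+\varepsilon$. Since
$R$ and $\log(1/\theta)$ are polynomially bounded, \eqref{eq:growth}
yields~(i).

For (ii), equation~\eqref{eq:equiv} gives
$|\det g|^2\,\omega_B=\omega'_{\pi(B)}\prod_{i\in B}|\lambda_i|^2$. The
substitution $t'_{\pi(i)}=t_i+\log|\lambda_i|^2$ maps the hyperplane
$t_o=0$ onto the hyperplane $t'_{o'}=0$. As $c'_{\pi(i)}=c_i$, the
difference $F'(t')-F(t)$ is constant. So the substitution maps minimizer to
minimizer.
\end{proof}

For a member of $\mathcal L$ with a single column we put $\tau_o=1$.

\topic{Third step}
The numbers $\tau_i$ need not lie in~$K$, and rounding them would destroy
property~(ii). However, (ii) involves only ratios that are short elements
of~$K$. All such ratios can be detected and then reproduced exactly.

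\begin{lemma}\label{lem:exact}
Let $N$ and $H$ be polynomially bounded. Let $\tau_1,\dots,\tau_N$ be
positive reals with $|\log\tau_a|\le H$ that can be approximated to within
$2^{-s}$ in time polynomial in $L$ and~$s$. Then one can compute in
polynomial time positive real $q_1,\dots,q_N\in K$ with the following
property: whenever $\tau_b=\mu\tau_a$ for some $\mu\in K$ of encoding
length at most~$H$, also $q_b=\mu q_a$.
\end{lemma}

\begin{proof}
We use a polynomially bounded precision $s$, to be fixed below. For each
pair $a\ne b$, compute a rational number $x_{ab}$ within $2^{-s}$ of
$\tau_b/\tau_a$. Run the algorithm of (N2) on it, stopping at its time
bound. Accept the pair $(a,b)$ if the output is a positive real element
$\mu_{ab}\in K$ of encoding length at most~$H$ with
$|\mu_{ab}-x_{ab}|\le2^{-s}$.

Choose a spanning forest in the graph formed by the accepted pairs. Put
$q_a=1$ at one node of each tree, and determine the other values by
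requiring $q_b=\mu_{ab}q_a$ on the edges of the forest.

If $2^{1-s}e^{2H}\le\frac12$, then every accepted pair satisfies
\[
  \bigl|\log\mu_{ab}-\log(\tau_b/\tau_a)\bigr|\le2^{2-s}e^{2H}.
\]
Now suppose that $\tau_b=\mu\tau_a$ as in the statement, with $a\ne b$. If
$s\ge p(L,H)$, where $p$ is the polynomial from (N2), then the pair $(a,b)$
is accepted. So $a$ and $b$ lie in the same tree. Put
$\xi=q_b/(\mu q_a)$. Summing the last inequality along the tree path from
$a$ to~$b$ gives $|\log\xi|\le N2^{2-s}e^{2H}$.

On the other hand, $\xi$ is a product of at most $N$ elements of encoding
length at most~$H$ and inverses of such elements. So the encoding length of
$\xi-1$ has a polynomial bound that does not depend on~$s$. By (N1), a
sufficiently large polynomial value of~$s$ forces $\xi=1$.
\end{proof}

Apply Lemma~\ref{lem:exact} once, to the numbers $\tau_i$ of all members
of~$\mathcal L$ together, with $H$ large enough for Lemmas~\ref{lem:small}
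and~\ref{lem:scale}(i). Each member $(V,o)$ receives positive weights
$q_i\in K$, and every rooted equivalence between members of~$\mathcal L$
satisfies
\begin{equation}\label{eq:q}
  q'_{\pi(i)}=|\lambda_i|^2q_i .
\end{equation}
We now define, for each member, the matrices
\[
  M=\sum_iq_i\,v_iv_i^*
  \qquad\text{and}\qquad
  A=(A_{ij}),\quad A_{ij}=q_i\,v_i^*M^{-1}v_j .
\]
Both have entries in~$K$, and $M$ is positive definite Hermitian. Since
$A=\operatorname{diag}(q)V^*M^{-1}V$ and $V$ has rank~$r$, we have
$\ker A=\ker V$.

The \emph{support graph} of $A$ joins two columns $i\ne j$ if
$A_{ij}\ne0$, which is equivalent to $A_{ji}\ne0$. This graph is connected.
Otherwise, the columns would fall into two nonempty sets that are
orthogonal with respect to~$M^{-1}$. Their spans would form a direct sum,
although $V$ is connected.

\topic{Fourth step}
Let $\Gamma$ be the multiplicative group generated by $-1$ and the nonzero
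entries of the matrices $A$ of all members of~$\mathcal L$. Its torsion
subgroup is cyclic, of order~$m$, say. Since $K$ contains a primitive
$m$-th root of unity, $\sqrt{m/2}\le\varphi(m)\le D$, and so $m\le2D^2$. By
(N3) and a Smith normal form computation, we find in polynomial time the
images of the generators under some isomorphism
\[
  \Gamma\cong\Z_m\times\Z^k .
\]
Let $(a_{ij},b_{ij})$ be the image of a nonzero entry $A_{ij}$.

We treat the two factors separately. For the free factor, define vectors
$z_j\in\Q^k$ in the order of increasing distance from the root in the
support graph. Put $z_o=0$. For $j\ne o$, let $z_j$ be the average of
$z_i+b_{ij}$ over those neighbors $i$ of~$j$ that are closer to~$o$ than
$j$ is. These vectors have a common denominator of at most $n^n$, so they
can be computed in polynomial time.

For the torsion factor we use a covering graph, as McKay~\cite{McKay} did
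for the signs of Hadamard matrices. The labeled directed multigraph
$X(V,o)$ has the node set $E\times\Z_m$. The label of $(i,x)$ records the
color of~$i$ and whether $i=o$. There are two kinds of arcs, distinguished
by their labels:
\begin{itemize}
\item a \emph{successor arc} from $(i,x)$ to $(i,x+1)$, for all $i$
and~$x$;
\item an \emph{entry arc} from $(i,x)$ to $(j,x+a_{ij})$, labeled
$b_{ij}+z_i-z_j$, for all~$x$ and all $i,j$ with $A_{ij}\ne0$ (including
$i=j$).
\end{itemize}
If we are interested in positive equivalence, the label of an entry arc
also records the sign of~$A_{ij}$. The graph $X(V,o)$ is connected. This
completes the construction.

\begin{proposition}\label{prop:main}
Let $(V,o)$ and $(V',o')$ be members of $\mathcal L$, and let
$\pi\colon E\to E'$ be a color preserving bijection with $\pi(o)=o'$. The
following statements are equivalent.
\begin{enumerate}
\item[(i)] $\pi$ is part of a rooted equivalence from $(V,o)$ to $(V',o')$.
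\item[(ii)] There are nonzero numbers $\lambda_i$ with $\lambda_o=1$ and
\[
  A_{ij}=(\lambda_j/\lambda_i)\,A'_{\pi(i)\pi(j)}\qquad(i,j\in E).
\]
\item[(iii)] There is an isomorphism from $X(V,o)$ to $X(V',o')$ that maps
$\{i\}\times\Z_m$ onto $\{\pi(i)\}\times\Z_m$ for every~$i$.
\end{enumerate}
The same holds if the multipliers in (i) and (ii) are required to be
positive and the signs are recorded in the graphs.
\end{proposition}

\begin{proof}
To simplify the notation, we renumber the columns of $V'$ so that $\pi$ is
the identity.

Assume (i). By \eqref{eq:equiv} and~\eqref{eq:q} we have $gMg^*=M'$, that
is, $M^{-1}=g^*(M')^{-1}g$. Hence
\[
  A_{ij}=q_i\,\bar\lambda_i\lambda_j\,(v'_i)^*(M')^{-1}v'_j
        =(\lambda_j/\lambda_i)\,A'_{ij},
\]
which is (ii). Conversely, (ii) says that $A=\Lambda^{-1}A'\Lambda$ for
$\Lambda=\operatorname{diag}(\lambda)$. Then
\[
  \ker V=\ker A=\ker(A'\Lambda)=\ker(V'\Lambda).
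\]
Two matrices of full row rank with the same kernel differ by an invertible
left factor. So $gV=V'\Lambda$ for some~$g$, which is (i), with the same
multipliers.

Assume (ii). The two support graphs coincide. They are connected and
$\lambda_o=1$, so every $\lambda_i$ lies in~$\Gamma$. Let
$(x_i,y_i)\in\Z_m\times\Z^k$ be its image. For all nonzero entries we get
\begin{equation}\label{eq:gauge}
  a_{ij}=a'_{ij}+x_j-x_i,\qquad b_{ij}=b'_{ij}+y_j-y_i .
\end{equation}
We claim that $z_j=z'_j+y_j$ for all~$j$. This holds for $j=o$. If it holds
for the neighbors $i$ of~$j$ that are closer to the root, then
$z_i+b_{ij}=z'_i+b'_{ij}+y_j$ for each of them, and averaging proves it
for~$j$. It follows that $b_{ij}+z_i-z_j=b'_{ij}+z'_i-z'_j$. Together with
\eqref{eq:gauge}, this shows that $(i,x)\mapsto(i,x-x_i)$ is an isomorphism
as in~(iii).

Finally, assume (iii). The isomorphism preserves successor arcs, so it has
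the form $(i,x)\mapsto(i,x-x_i)$. Adding a constant to the second
coordinate is an automorphism, so we may assume $x_o=0$. Since entry arcs
are preserved, $A$ and $A'$ have the same nonzero positions, and the first
equation in~\eqref{eq:gauge} holds. Since their labels are preserved, the
second equation holds with $y_j=z_j-z'_j$. We have $y_o=0$, and $y_j-y_i$
is integral along every edge of the connected support graph. So all $y_j$
are integral. The elements $\lambda_j\in\Gamma$ with images $(x_j,y_j)$
satisfy~(ii).

For the last assertion, let $K$ be real. In (ii), the signs of $A_{ij}$ and
$A'_{ij}$ agree for all $i,j$ if and only if $\lambda_j/\lambda_i>0$ on all
edges of the support graph. As $\lambda_o=1$, this means that all
multipliers are positive.
\end{proof}

Every isomorphism from $X(V,o)$ to $X(V',o')$ preserves successor arcs and
node labels. It is therefore of the form~(iii) for some~$\pi$ as in the
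proposition. We can now prove the main result.

\begin{theorem}\label{thm:main}
Equivalence of configurations over number fields, where the field is part
of the input, is graph isomorphism complete. So is positive equivalence of
configurations over real number fields. Both statements remain true for
uncolored configurations over~$\Q$.
\end{theorem}

\begin{proof}
For each of the two inputs, form the disjoint union of the graphs $X(V,o)$
over all its rooted components. These graphs are connected. By
Proposition~\ref{prop:main}, the two unions are therefore isomorphic if and
only if the rooted components of the two inputs can be matched into pairs
related by rooted equivalences.

An equivalence of the inputs yields such a matching. Conversely, suppose
that a matching exists, and consider an equivalence class of connected
configurations with $\ell$ columns. If this class occurs $\kappa$ times
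among the components of an input, it accounts for exactly $\kappa\ell$ of
the rooted components of that input. So $\kappa$ is the same for both
inputs, and they are equivalent. The same argument applies to positive
equivalence. All four steps take polynomial time, so we have a Karp
reduction to graph isomorphism.

For the opposite reduction, represent a graph on $\{1,\dots,r\}$ by the
configuration consisting of two copies of each unit vector $e_i$ and of one
vector $e_i+e_j$ for each edge $\{i,j\}$. Isomorphic graphs give positively
equivalent configurations. Any equivalence must permute the repeated
directions, so its matrix $g$ is monomial. The underlying permutation then
maps edges bijectively to edges.
\end{proof}

\begin{theorem}\label{thm:poly}
The projective and the affine polytope isomorphism problem are graph
isomorphism complete, both for $\mathcal V$- and for
$\mathcal H$-descriptions. This holds for rational coordinates and for
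coordinates in a real number field given with the input.
\end{theorem}

\begin{proof}
Hardness is Theorem~3 of~\cite{KS}. For the reductions, consider the cone
generated by $\{1\}\times P$ within its linear span. A
$\mathcal V$-description provides one generator for each of its extreme
rays. An $\mathcal H$-description does the same for the dual cone. Two such
cones are linearly isomorphic if and only if their duals are, and this
happens if and only if the configurations of generators are positively
equivalent. So Theorem~\ref{thm:main} covers the projective problem.

Affine isomorphisms correspond to those isomorphisms of the cones that
preserve the first coordinate function. For $\mathcal H$-descriptions,
append this function to the configuration as a column with a color of its
own. A positive equivalence maps it to a positive multiple of its
counterpart, and scaling $g$ makes this multiple equal to~$1$. For
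$\mathcal V$-descriptions, all multipliers must equal~$1$. Here it suffices
to take $q_i=1$ and to compare the matrices $A$ as labeled graphs, as
in~\cite{Bremner}.
\end{proof}

After the labels are replaced by their ranks in a common sorted list, the
size of the graphs in the proof of Theorem~\ref{thm:main} is polynomial in
$n$ and~$D$. Babai's algorithm~\cite{Babai} thus gives the following.

\begin{corollary}\label{cor:quasi}
The problems of Theorems~\ref{thm:main} and~\ref{thm:poly} can be solved in
time
\[
  L^{O(1)}+\exp\bigl((\log nD)^{O(1)}\bigr),
\]
where $n$ is the number of columns, vertices or facets. Within the same
bound one can compute generators of the group of permutations induced by
the (positive) self-equivalences of a configuration, and hence of the
projective symmetry group of a polytope.
\end{corollary}

\begin{proof}
Only the second statement needs an argument. Let $V$ be a component and $o$
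one of its columns. By Proposition~\ref{prop:main}, the symmetries of $V$
that fix $o$ are induced by the automorphisms of $X(V,o)$. A symmetry
taking $o$ to~$o'$, if there is one, is induced by any isomorphism from
$X(V,o)$ to $X(V,o')$. The whole group is generated by the symmetries of
the components together with one exchange for each pair of equivalent
components.
\end{proof}

With the bound of~\cite{HJ}, the second summand becomes
$(nD)^{O(\log nD)}$.

\section{Results for Bounded Dimension}\label{sec:bound}

Over the rationals, the third step also removes the dimension from the
exponent of the running time. We use the following theorem of Haviv and
Regev~\cite{HR}: given rational bases of two Euclidean lattices of
rank~$k$, one can list all isometries between them in time $k^{O(k)}$ times
a polynomial in the input length. Arvind and Rattan~\cite{AR} adapted the
method of~\cite{HR} to the congruence of rational point sets.

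\begin{theorem}\label{thm:fpt}
Equivalence and positive equivalence of rational configurations of rank~$r$
can be decided in time $r^{O(r)}L^{O(1)}$. In particular, projective
isomorphism of rational $d$-polytopes can be decided in time
$d^{O(d)}L^{O(1)}$.
\end{theorem}

\begin{proof}
It suffices to compare all pairs of components. Apply
Lemma~\ref{lem:exact} to the numbers $\sqrt{\tau_i}$ of all members
of~$\mathcal L$. By Lemma~\ref{lem:small}, the numbers $|\lambda_i|$ are
rationals of polynomial encoding length. So we obtain positive rationals
$\sigma_i$ with $\sigma'_{\pi(i)}=|\lambda_i|\sigma_i$ for every rooted
equivalence.

Let $U$ be the matrix with columns $u_i=\sigma_iv_i$, and put
$M=UU^{\mathsf T}$. The matrix $g$ of a rooted equivalence satisfies
$gu_i=\pm u'_{\pi(i)}$, and hence $gMg^{\mathsf T}=M'$. Thus $g$ maps the
lattice generated by the $u_i$ onto the lattice generated by the $u'_j$,
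and it is an isometry with respect to the forms $M^{-1}$ and $(M')^{-1}$.
The rational map $x\mapsto U^{\mathsf T}M^{-1}x$ embeds the first of these
Euclidean spaces isometrically into standard $\R^n$, and likewise for the
second. The two lattices have rank at most~$r$.

For each pair of members of $\mathcal L$ of equal rank, we can therefore
list $r^{O(r)}$ matrices that include those of all rooted equivalences. For
each matrix we check whether it matches the lines (or the rays) spanned by
the columns, with their colors and multiplicities. Two components are
(positively) equivalent if and only if this check succeeds for some choice
of roots and some listed matrix.
\end{proof}

We turn to the graphs of polytopes. In dimension at most three they are
planar, and isomorphism can be tested in linear time~\cite{HW}. Now fix
$d\ge4$. Let $G$ be a graph on $\{1,\dots,n\}$ of minimum degree at least
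two, so that $n\ge3$. We construct a simplicial $d$-polytope $P_d(G)$.

\begin{description}
\item[\normalfont\emph{First step.}] Take the cyclic $d$-polytope with
$N=2n+d-4$ vertices, in their natural order. Let $Z$ consist of the first
$d-4$ vertices, and divide the remaining ones into consecutive pairs
$Z_1,\dots,Z_n$. By Gale's evenness condition
\cite[Thm.~0.7]{Ziegler}, the set $Z\cup Z_i\cup Z_j$ is a facet for all
$i\ne j$.
\item[\normalfont\emph{Second step.}] For each edge $\{i,j\}$ of~$G$ in
turn, place a new vertex beyond the facet $Z\cup Z_i\cup Z_j$ and beneath
all other facets.
\end{description}

Since $d\ge4$, the graph of the cyclic polytope is complete. The second
step destroys no edge, and in each round no facet other than the chosen
one. The graph of $P_d(G)$ thus consists of a complete graph on the $N$
\emph{old} vertices and, for each edge $\{i,j\}$ of~$G$, a \emph{new}
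vertex with neighborhood $Z\cup Z_i\cup Z_j$. It can be written down in
polynomial time.

\begin{proposition}\label{prop:graphs}
Two graphs $G$ and $G'$ of minimum degree at least two are isomorphic if
and only if the graphs of $P_d(G)$ and $P_d(G')$ are isomorphic.
\end{proposition}

\begin{proof}
The description of the graph just given does not depend on the numbering of
the nodes of~$G$. This proves one direction.

For the other, we recover $G$ from the graph of $P_d(G)$. New vertices have
degree~$d$, and old ones have degree at least $N-1\ge d+1$. So we can tell
them apart. Identify the new vertices with the edges of~$G$. The new
neighbors of a vertex in $Z$ are all edges, and those of a vertex in $Z_i$
are the edges incident to~$i$. Because the minimum degree is at least two,
the $n$ sets of the second kind are distinct, and none of them contains all
edges. Two of them intersect if and only if the corresponding nodes are
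adjacent.
\end{proof}

Adding two nodes adjacent to all other nodes ensures the degree condition,
and it does not change whether two graphs are isomorphic. Hence we have
proved the following.

\begin{theorem}\label{thm:graphs}
For every fixed $d\ge4$, the isomorphism problem for the graphs of
simplicial $d$-polytopes is graph isomorphism complete. The same therefore
holds for the graphs of arbitrary $d$-polytopes.
\end{theorem}

This is consistent with the polynomial time test of~\cite{KS} for
combinatorial isomorphism in fixed dimension. The polytope $P_d(G)$ depends
on the numbering of the nodes of~$G$, and only its graph does not.

\section{Conclusions}

Congruence, affine isomorphism and projective isomorphism of polytopes all
have the complexity of graph isomorphism. The projective result extends to
arbitrary configurations over number fields.
Table~\ref{tab:summary} compares the results with what was known before.

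\begin{table}[ht]
\centering
\caption{Summary of the results (GI stands for graph isomorphism).}
\label{tab:summary}
\medskip
\begin{tabular}{@{}lcc@{}}\toprule
problem & before & now\\\midrule
projective isomorphism of polytopes & GI hard & GI complete\\
code equivalence over number fields & GI hard & GI complete\\
projective isomorphism of rational $d$-polytopes
  & $n^{O(d)}L^{O(1)}$ & $d^{O(d)}L^{O(1)}$\\
graphs of simplicial $d$-polytopes, fixed $d\ge4$ & open & GI complete\\
graphs of arbitrary $d$-polytopes, fixed $d\ge4$ & open & GI complete\\
\bottomrule
\end{tabular}
\end{table}

The reduction uses characteristic zero twice: the scaling is found by
convex optimization, and positive definiteness makes the matrix $M$
invertible. It gives no information about code equivalence over finite
fields. It also leaves open the case in which one polytope is given by its
vertices and the other by its facets.

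We have not been able to prove an analogue of Theorem~\ref{thm:fpt} for
combinatorial isomorphism. It would be interesting to know whether two
$d$-polytopes, given by their vertex-facet incidences, can be compared in
time $f(d)L^{O(1)}$ for some function~$f$. By~\cite{KS}, this is possible
for simple and for simplicial polytopes.

\end{document}
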